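\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\gev{\,\mathrm{GeV}}
\def\tev{\,\mathrm{TeV}}
\def\cD{\mathcal{D}}

\title{AMS-02 Positron Excess and a Gamma-ray Bound on Decaying Dark Matter with Arbitrary Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study decaying dark matter as the source of the AMS-02 positron excess, without specifying its mass, spin, interactions or number of decay products. Three-body decays into electrons or muons have been proposed as a way around the gamma-ray limits, which are derived channel by channel. We show that the local positron flux fixes a lower bound on the inverse Compton emission per unit dark matter mass. The bound holds for every injection spectrum, every diffusion coefficient $D(E)$ and every size of the propagation halo, and it is optimal to within $10\%$. If decays supply a fraction $f$ of the AMS-02 source term, they produce at least a fraction $0.54fU$ of the isotropic gamma-ray background at 1--2~GeV. Here $U\simeq1.1$ is the local energy density, in eV\,cm$^{-3}$, that cools the positrons. Every such model also outshines, energy by energy, light dark matter decaying into quarks at a calculable rate, so limits on that single channel constrain all of them. An approximate recast of published limits gives $fU\lesssim0.7$ from nearby large-scale structure, with no model of the astrophysical sources, and $fU\lesssim0.14$ with the source model of Blanco and Hooper. In the latter case no decay spectrum accounts for the excess, whatever the Galactic magnetic field.
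\end{abstract}

%%#######################################################%%
\section{Introduction}
%%#######################################################%%

The cosmic ray (CR) positron flux above a few tens of GeV is larger than expected from secondary production~\cite{PAMELA}. AMS-02 has measured it up to 1~TeV and describes the excess by a source term with an exponential cutoff~\cite{AMS}. Pulsars are a natural origin~\cite{pulsars}. The decay of dark matter (DM) is another, and it can be tested through the accompanying $\gamma$-rays.

These tests have become severe. Decays are constrained by the isotropic $\gamma$-ray background (IGRB)~\cite{Cirelli,AI15,Liu,BH}, by the Galactic halo~\cite{Cohen}, and by the correlation of $\gamma$-rays with large-scale structure~\cite{AI16,Bartlett,Paop,KiDS}. Blanco and Hooper~\cite{BH} obtain lifetimes above $(1$--$5)\times10^{28}$~s for a wide range of two-body channels. Ando and Ishiwata~\cite{AI15,AI16} exclude several specific models of the excess, and limits on hadronic three-body decays have appeared recently~\cite{Kilic}. Each of these exclusions refers to a chosen spectrum. Cheng et al.~\cite{Cheng} studied the softer decay $\chi\to\chi'\bar ff$, with $\chi'$ stable and neutral. They found that the $ee$ channel, and possibly $\mu\mu$ and $e\mu$, can fit the positron data and remain compatible with the IGRB. This raises the question of how far the $\gamma$-ray signal can be reduced by a suitable choice of spectrum.

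The closest earlier answer is due to Pohl and Eichler~\cite{PE}; see also Ref.~\cite{IMM}. They observed that pairs injected outside galaxies lose their energy by inverse Compton (IC) scattering on the cosmic microwave background (CMB), and they used this to derive a minimum $\gamma$-ray flux from the PAMELA data. We take this idea from them. Their calculation assumes a monoenergetic or flat injection spectrum and neglects diffusion. The response functions of Ref.~\cite{Zhang} can be applied to any given spectrum, but are computed numerically for particular propagation models.

In this work we remove the dependence on both the spectrum and the diffusion parameters. We derive an inequality between the observed positron flux and the IC emission, Eq.~(\ref{eq:main}), and a closed form of it, Eq.~(\ref{eq:box}), that uses only energies at which the flux has been measured. We then reduce the test of all decay models to the test of one benchmark channel, Eq.~(\ref{eq:dom}). These results are analytic. The numerical limits that follow rely on published analyses and inherit their assumptions; we perform no new fit to the data.

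Sec.~\ref{sec:decay} sets up general decays and their IC spectrum, and Sec.~\ref{sec:CR} derives the bound from the positron flux. We compare it with the IGRB in Sec.~\ref{sec:IGRB} and with the emission of the nearby Universe in Sec.~\ref{sec:LSS}. Sec.~\ref{sec:concl} contains our conclusions, and two appendices supply the remaining proofs.

%%#######################################################%%
\section{General dark matter decays \label{sec:decay}}
%%#######################################################%%

\subsection{Injection spectra}

Let the DM contain any number of unstable species, with mass fractions $w_i$, masses $m_i$, lifetimes $\tau_i$ and positron spectra $dN_i/dE$. The injection rate per unit DM mass and its integral are
\begin{equation}
S(E)=\sum_i\frac{w_i}{m_i\tau_i}\frac{dN_i}{dE},\qquad
Q(E)=\int_E^\infty S(E')\,dE' .
\end{equation}
We use nothing about the shape of $S$ except $S\ge0$. All operators and flavors in $\chi\to\chi'\bar ff$ are therefore covered, as are cascades and decays into more particles.

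We make two assumptions about the particle physics. First, $S$ is the same everywhere and was not smaller in the past. This is the case for spontaneous decays of species that share one spatial distribution and are not replenished. Second, electrons are injected with the same spectrum as positrons. Without the second assumption, all our lower bounds on photon fluxes hold with an extra factor $1/2$. Prompt photons only add to the signal, and we omit them.

\subsection{Spectrum of the IC emission}

Let $F(\ve)$ be the number of photons emitted per unit photon energy, time and DM mass, in a region where the pairs cool on the CMB. The cooling time is $4\times10^{14}$~s at 100~GeV, so a steady state is reached. Particles then cross the energy $E$ at the rate $2Q(E)$, and those within $dE$ radiate the power $2Q(E)\,dE$.

We use the Thomson limit, in which the CMB loss rate is accurate to about $2\%$ at 1~TeV. A CMB photon of energy $yT$ is scattered to the energy
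\begin{equation}
\ve=\xi\,\ve_E,\qquad \xi=xy,\qquad
\ve_E=\frac{4TE^2}{m_e^2}=3.60\gev\left(\frac{E}{1\tev}\right)^2 ,
\end{equation}
with $0<x<1$. The scattering rate per unit $x$ is proportional to $g(x)=1+x-2x^2+2x\ln x$~\cite{BG}. When weighted by the radiated power, $x$ and $y$ are therefore independent, with normalized densities
\begin{equation}
9x\,g(x)\qquad\text{and}\qquad\frac{15}{\pi^4}\frac{y^3}{e^y-1}.
\label{eq:dens}
\end{equation}
Denoting the average over them by brackets, the power per unit $\ln\ve$ is
\begin{equation}
\ve^2F(\ve)=\int dE\;2Q(E)\left\langle\delta\!\left(\ln\frac{\ve}{\xi\ve_E}\right)\right\rangle
=\big\langle E\,Q(E)\big\rangle_{\ve_E=\ve/\xi}.
\label{eq:IC}
\end{equation}

Consider an interval $[E_1,E_2]$ with $E_2\ge3.2E_1$, and write $\ve_j=\ve_{E_j}$. In Appendix~A we prove that the weight of this interval in the average satisfies
\begin{equation}
\mathrm{Prob}\left(\frac{\ve}{\ve_2}\le\xi\le\frac{\ve}{\ve_1}\right)\ \ge\ 0.91\,h\!\left(\frac{\ve}{\ve_2}\right)
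\quad\text{for }\ve\ge12\,\ve_1,\qquad h(u)\equiv(1+u)e^{-u}.
\label{eq:weight}
\end{equation}

%%#######################################################%%
\section{Bound from the charged CR data \label{sec:CR}}
%%#######################################################%%

We take a Navarro-Frenk-White halo~\cite{NFW}, $\rho(r)=\rho_sr_s^3/[r(r_s+r)^2]$, with $r_s=20$~kpc and $\rho_\odot=0.4$~GeV\,cm$^{-3}$ at $r_\odot=8.5$~kpc. Positrons diffuse isotropically with an arbitrary coefficient $D(E)$ inside a region of arbitrary shape, and escape at its boundary. They lose energy continuously at a rate $b(E)$, and may in addition suffer discrete losses of any size. For now $D$ and the losses do not depend on position; position-dependent losses are treated in Appendix~B. We neglect convection and reacceleration. For the benchmark parameters of Ref.~\cite{Cheng}, the reacceleration rate $\sim v_A^2/D$ is about $1\%$ of the loss rate at 100~GeV and is smaller above.

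Under these conditions the positron density per unit energy at the Sun obeys
\begin{equation}
\psi_\odot(E)\le\kappa\,\frac{\rho_\odot Q(E)}{b(E)},\qquad
\kappa=\frac{(r_s+r_\odot)^2}{r_s(r_s+2r_\odot)}=1.098 .
\label{eq:ceiling}
\end{equation}

To prove this, remove the boundary, which can only increase the density. The energy $E_t$ of a positron at time $t$ after injection is independent of its position. For a given energy history, its displacement is an isotropic Gaussian of variance $2\int_0^tD(E_{t'})dt'$ per axis. Let $\rho_t$ be the average of $\rho$ over this Gaussian, centered on the Sun. The steady state then satisfies
\begin{equation}
\psi_\odot(E)\le\int dE'\,S(E')\;\mathbb{E}\left[\int_0^\infty dt\;\delta(E-E_t)\,\rho_t\right],
\label{eq:paths}
\end{equation}
where $\mathbb{E}$ averages over the histories that start at $E'$.

An isotropic Gaussian is a mixture of uniform distributions on spheres. The mean of $\rho$ on the sphere of radius $R$ around the Sun is
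\begin{equation}
\bar\rho(R)=\frac{1}{2r_\odot R}\int_{|r_\odot-R|}^{r_\odot+R}\rho(r)\,r\,dr
=\frac{\rho_sr_s^3}{r_>\left[(r_s+r_>)^2-r_<^2\right]},
\label{eq:sphere}
\end{equation}
where $r_>$ and $r_<$ are the larger and the smaller of $R$ and $r_\odot$. This function increases for $R<r_\odot$ and decreases for $R>r_\odot$. Its maximum is $\kappa\rho_\odot$, so $\rho_t\le\kappa\rho_\odot$ for every history. Moreover, the energy never increases, and it falls at least at the rate $b$. The time integral of the delta function is thus at most $1/b(E)$, and it vanishes if $E'<E$. Inserting both facts in Eq.~(\ref{eq:paths}) gives Eq.~(\ref{eq:ceiling}). The Gaussian propagator used here is standard~\cite{BE}. What we need beyond it is that Eq.~(\ref{eq:sphere}) is bounded independently of the diffusion length.

The interstellar positron flux from DM is $\Phi_\chi=c\psi_\odot/4\pi$. Eq.~(\ref{eq:ceiling}) bounds $Q$ from below, and the average in Eq.~(\ref{eq:IC}) has positive weights. We obtain our main inequality,
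\begin{equation}
\boxed{\ \ve^2F(\ve)\ \ge\ \frac{4\pi}{c\,\kappa\rho_\odot}\,\big\langle E\,b(E)\,\Phi_\chi(E)\big\rangle_{\ve_E=\ve/\xi}\ }
\label{eq:main}
\end{equation}
in which neither the decay spectrum nor the diffusion parameters appear. When the diffusion length is small and the losses are continuous, $\psi_\odot=\rho_\odot Q/b$ for every spectrum. Eq.~(\ref{eq:main}) then becomes an equality with $\kappa$ replaced by 1, so its constant cannot be improved by more than $10\%$. In that limit all models with the same positron flux have the same IC emission. A softer decay spectrum can reduce the prompt photons, but it does not reduce this component.

Up to 1~TeV we write the loss rate as
\begin{equation}
b(E)\ge1.018\times10^{-16}\,U\,(E/\mathrm{GeV})^2\ \mathrm{GeV\,s^{-1}},
\end{equation}
where $U$ is the effective energy density in eV\,cm$^{-3}$. The CMB alone gives $U=0.26$. Adding the interstellar radiation~\cite{Delahaye}, with its Klein-Nishina suppression, and a magnetic field $B$ gives $U\simeq0.5+0.025(B/\mu\mathrm{G})^2$. This is $0.7$, $1.1$ and $1.4$ for $B=3$, $5$ and $6~\mu$G, and the total local field is estimated at about $6~\mu$G~\cite{Beck}. We keep $U$ explicit and use $1.1$ as a reference value.

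Suppose that $E^3\Phi_\chi\ge P$ throughout $[E_1,E_2]$, with $P$ in units of GeV$^2$\,m$^{-2}$\,s$^{-1}$\,sr$^{-1}$ and $E_2\ge3.2E_1$. Eq.~(\ref{eq:ceiling}) gives $EQ\ge9.72\times10^{-30}\,UP$~s$^{-1}$ on this interval. Together with Eq.~(\ref{eq:weight}), this yields
\begin{equation}
\ve^2F(\ve)\ \ge\ 8.84\times10^{-30}\,\mathrm{s^{-1}}\;UP\left(1+\frac{\ve}{\ve_2}\right)e^{-\ve/\ve_2}
\qquad(\ve\ge12\,\ve_1).
\label{eq:box}
\end{equation}
Since Eq.~(\ref{eq:main}) is linear, the bounds from several such steps can be added.

The AMS-02 source term is~\cite{AMS}
\begin{equation}
\Phi_s(E)=6.80\times10^{-5}\left(\frac{E}{60\gev}\right)^{-2.58}e^{-1.23E/\mathrm{TeV}}\ \mathrm{GeV^{-1}\,m^{-2}\,s^{-1}\,sr^{-1}}.
\end{equation}
In the units of $P$, $E^3\Phi_s$ equals $12.61$, $16.10$, $17.95$, $17.96$, $16.07$ and $13.99$ at $E=48$, $100$, $150$, $650$, $820$ and $1000$~GeV. It has a single maximum, so it lies above the sum of the three steps in Table~\ref{tab:steps}.

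We say that DM supplies a fraction $f$ of the source term if $\Phi_\chi\ge f\Phi_s$ on the energy interval in use. Nothing is assumed above 1~TeV. An explanation of the excess requires $f\simeq1$. Experimental errors and a harder secondary component could lower this by a few tens of per cent.

\begin{table}[!htb]
\centering
\caption{Steps whose sum lies below $E^3\Phi_s$. The last column is $\int h(\ve/\ve_2)\,d\ve/\ve^2$ between 1.04 and 1.99~GeV, obtained from the primitive $-e^{-\ve/\ve_2}/\ve$.}
\vspace{2mm}
\begin{tabular}{ccccc}
\hline\hline
$[E_1,E_2]$ & $P$ & $12\,\ve_1$ & $\ve_2$ & Integral\\
(GeV) & & (GeV) & (GeV) & (GeV$^{-1}$)\\
\hline
$[100,1000]$ & 13.9 & 0.43 & 3.60 & 0.431\\
$[100,820]$ & 2.1 & 0.43 & 2.42 & 0.405\\
$[150,650]$ & 1.9 & 0.97 & 1.52 & 0.349\\
\hline\hline
\end{tabular}
\label{tab:steps}
\end{table}

%%#######################################################%%
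\section{Constraints from the IGRB \label{sec:IGRB}}
%%#######################################################%%

\subsection{Minimum intensity}

At redshift $z$ the CMB temperature, and hence $\ve_E$, is larger by $1+z$. This cancels the redshift of the scattered photon, so all epochs contribute the same observed spectral shape. Absorption is negligible at a few GeV. The intensity therefore satisfies $\phi(\ve)\ge\cD F(\ve)/4\pi$, with $\cD=\cD_{\rm EG}+\cD_{\rm G}$.

The extragalactic column is
\begin{equation}
\cD_{\rm EG}=\eta\,\Omega_\chi\rho_c\int_0^\infty\frac{c\,dz}{(1+z)^2H(z)}
=0.526\,\eta\,\frac{c\,\Omega_\chi\rho_c}{H_0}=8.3\times10^{21}\ \mathrm{GeV\,cm^{-2}}.
\end{equation}
We have used the flat cosmology of Ref.~\cite{Cheng}, with $H_0=67$~km\,s$^{-1}$\,Mpc$^{-1}$, $\Omega_M=0.32$ and $\Omega_\chi=0.27$. Following Ref.~\cite{PE}, we count only a fraction $\eta=0.9$ of the DM as lying where CMB cooling dominates.

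For the Galactic halo we adopt the prescription of Refs.~\cite{Cirelli,Cheng}, in which the isotropic part is given by the anticenter column. As in Ref.~\cite{Cheng}, the pairs are taken to cool in place on the CMB. This gives
\begin{equation}
\cD_{\rm G}=\rho_sr_s\left[\ln\left(1+\frac{r_s}{r_\odot}\right)-\frac{r_s}{r_s+r_\odot}\right]
=0.508\,\rho_sr_s=1.08\times10^{22}\ \mathrm{GeV\,cm^{-2}}.
\end{equation}
For comparison, the column toward a Galactic pole is $0.80\rho_sr_s$, of which at least $0.57\rho_sr_s$ lies more than 4~kpc from the plane. The total is $\cD=1.92\times10^{22}$~GeV\,cm$^{-2}$. Dropping the Galactic term altogether would weaken the limits of this section by a factor 2.3.

The products of the second and last columns of Table~\ref{tab:steps} add up to $7.50$~GeV$^{-1}$. Hence, for any decay model,
\begin{equation}
\phi(1.04\text{--}1.99\gev)\ \ge\ 1.01\times10^{-7}\,fU\ \mathrm{cm^{-2}\,s^{-1}\,sr^{-1}}.
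\label{eq:band}
\end{equation}
With the baseline foreground model, the IGRB has an intensity of $7.2\times10^{-6}$~cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ above 100~MeV and a photon index of 2.32~\cite{IGRB}. This amounts to $1.88\times10^{-7}$~cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ in our band. DM must therefore supply at least a fraction $0.54fU$ of it. If astrophysical sources leave room for at most a fraction $\zeta$, then
\begin{equation}
fU\le1.9\,\zeta .
\label{eq:zeta}
\end{equation}
The total intensity ($\zeta=1$) does not exclude $f=1$ at our reference value of $U$. This is consistent with the survival of some channels in Ref.~\cite{Cheng}, where the normalization of the background was free.

Photon-count statistics restrict $\zeta$ without a population model. According to Ref.~\cite{Zechlin}, point sources make up $83^{+7}_{-13}\%$ of the total extragalactic background in this band. That total includes resolved sources. Its intensity is $1.13\times10^{-5}$~cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ above 100~MeV, with index 2.31~\cite{IGRB}, or $3.01\times10^{-7}$~cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ in the band. Treating the lower error as Gaussian, at most $38.4\%$ of it is diffuse at $95\%$ confidence, which gives $fU\le1.14$. This number does not include the foreground uncertainty. An independent analysis at slightly higher energies finds a smaller point-source share~\cite{Lisanti}, which would weaken it.

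\subsection{Reduction to a single channel}

Stronger limits have been published for particular channels, and we now show how to transfer them. The photon yield of a light quark pair is commonly fitted by $dN/dx_\gamma=0.95\,x_\gamma^{-3/2}e^{-6.5x_\gamma}$~\cite{FMW}, where $x_\gamma=2\ve/m$ for a parent of mass $m$. DM decaying in this way at a rate $\Gamma$ has
\begin{equation}
\ve^2F_q(\ve;m,\Gamma)=0.186\,\Gamma\sqrt v\,e^{-v},\qquad v=13\,\ve/m .
\label{eq:quark}
\end{equation}
If $m\le13\ve_2$, then $v\ge\ve/\ve_2$. Since $h$ is decreasing and $1+v\ge2\sqrt v$, we have $h(\ve/\ve_2)\ge h(v)\ge2\sqrt v\,e^{-v}$. Eq.~(\ref{eq:box}) then implies
\begin{equation}
F(\ve)\ge F_q(\ve;m,\Gamma_*),\qquad
\Gamma_*=9.4\times10^{-29}\,UP\ \mathrm{s^{-1}},
\label{eq:dom}
\end{equation}
for all $\ve\ge12\ve_1$ and all $m\le13\ve_2$. Every decay model of the positron flux is thus brighter, at each of these energies, than one light hadronic benchmark.

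Now consider a limit on the benchmark obtained from independent Gaussian bins. Let $d_i$ be the background-subtracted data, $\sigma_i$ the errors and $t_i\ge0$ the benchmark signal per unit $\Gamma$. The fitted rate and its error are
\begin{equation}
\hat\Gamma=\sigma_\Gamma^2\sum_i\frac{t_id_i}{\sigma_i^2},\qquad
\sigma_\Gamma^{-2}=\sum_i\frac{t_i^2}{\sigma_i^2}.
\label{eq:est}
\end{equation}
All the weights are non-negative. If the true signal is at least $\Gamma_*t_i$ in every bin, the mean of $\hat\Gamma$ is at least $\Gamma_*$. The upper limit $\hat\Gamma+1.645\sigma_\Gamma$ then exceeds $\Gamma_*$ with probability at least $95\%$. It is therefore a valid limit on $\Gamma_*$, even though the true spectrum has a different shape.

We apply this to Ref.~\cite{BH}, which compares the IGRB above 0.1~GeV with a multi-wavelength model of the sources. Its primary limits use uncorrelated errors and include light quarks with $m\ge10$~GeV. We take the lower end of the quoted range, $\tau_{\rm lim}=10^{28}$~s.

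The choice $E_1=48$~GeV gives $12\ve_1<0.1$~GeV and $P=12.6f$. Any $E_2$ between 470~GeV and 1~TeV may be used, corresponding to $13\ve_2$ between 10 and 46~GeV. The pairs from such a light benchmark radiate mostly below 0.1~GeV, so only its prompt photons matter. Their high-latitude Galactic column is at most the all-sky mean $\int_0^\infty\bar\rho\,dR=2.2\times10^{22}$~GeV\,cm$^{-2}$. With the extragalactic part, the benchmark column is below $3.2\times10^{22}$~GeV\,cm$^{-2}$, and our $\cD$ is $0.60$ times this value. The condition $0.60\,\Gamma_*\le1/\tau_{\rm lim}$ gives
\begin{equation}
fU\lesssim0.14\left(\frac{10^{28}\,\mathrm{s}}{\tau_{\rm lim}}\right).
\label{eq:BH}
\end{equation}
This is $f\lesssim0.13$ at $U=1.1$. Even if we count only the CMB losses, which are present for any magnetic field, we find $f\lesssim0.6$ (see Appendix~B).

Eq.~(\ref{eq:BH}) is approximate. The fit~(\ref{eq:quark}) was made for heavier parents and may be off by a few tens of per cent. The transfer also treats the source model as fixed, as in Eq.~(\ref{eq:est}), whereas a free source normalization could absorb part of a broad signal. The astrophysical share of the IGRB is still debated~\cite{Roth,Ajello}, and Eq.~(\ref{eq:zeta}) gives the limit for any other choice.

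%%#######################################################%%
\section{The $\gamma$-ray fluxes from the nearby Universe \label{sec:LSS}}
%%#######################################################%%

The emission per unit DM mass can also be measured from the part of the $\gamma$-ray sky that follows nearby structure. This test does not involve the isotropic intensity or the Galactic halo. It needs no model of the astrophysical sources, since they only add to the measured emission.

Bartlett et al.~\cite{Bartlett} fitted a template of the DM within about 200~Mpc to Fermi-LAT data in nine bins between 0.5 and 50~GeV. They found such a component at $3.3\sigma$. It can be described by decays into light quarks with $\Gamma\approx6\times10^{-28}$~s$^{-1}$, although a power law of index $-2.75^{+0.71}_{-0.46}$ fits slightly better.

On the interval $[100,820]$~GeV we have $P=16f$ and $12\ve_1<0.5$~GeV. Eq.~(\ref{eq:dom}) therefore applies in all nine bins for $m\le31$~GeV. Any decay model would appear in a fit at such a mass with a rate of at least
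\begin{equation}
\eta\,\Gamma_*=1.35\times10^{-27}\,fU\ \mathrm{s^{-1}}.
\end{equation}
For $f=1$ and $U=1.1$, this is 2.5 times the rate that describes the whole observed component.

To turn this into a limit we make two inferences from the published summary. First, we take the quoted rate to apply at some $m\le31$~GeV, because the measured $\ve^2F$ falls with energy while Eq.~(\ref{eq:quark}) peaks at $m/26$. Second, we estimate $\sigma_\Gamma\simeq\hat\Gamma/3.3$. The $95\%$ limit is then $\Gamma\lesssim9\times10^{-28}$~s$^{-1}$, or
\begin{equation}
fU\lesssim0.7 .
\label{eq:LSS}
\end{equation}
Because of these two steps, Eq.~(\ref{eq:LSS}) is an estimate and carries no precise confidence level. The function $F(\ve)$ has also been reconstructed bin by bin from galaxy cross-correlations~\cite{Paop}, and deeper tomographic data now exist~\cite{Krolewski}. Eq.~(\ref{eq:box}) can be used in a likelihood analysis of those data, which we have not carried out.

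The four tests are collected in Table~\ref{tab:limits}. They apply equally to the $ee$, $\mu\mu$ and $e\mu$ channels left open in Ref.~\cite{Cheng}. The best $ee$ fit found there has its endpoint at $0.49$~TeV, and it was already noted there that this fit does not describe the later high-energy points. Raising the mass splitting to reproduce them brings the model under the bounds in the table, for any choice of operator.

\begin{table}[!htb]
\centering
\caption{Upper limits on the DM fraction $f$ of the AMS-02 source term, for arbitrary decay spectra. The last two rows are approximate recasts.}
\vspace{2mm}
\begin{tabular}{lcccc}
\hline\hline
$\gamma$-ray input & Population & Positron energies & $fU$ & $f$\\
 & model & (GeV) & & ($U=1.1$)\\
\hline
Total IGRB~\cite{IGRB} & no & 100--1000 & 1.9 & 1.7\\
Photon counts~\cite{Zechlin} & no & 100--1000 & 1.14 & 1.0\\
Nearby structure~\cite{Bartlett} & no & 100--820 & 0.7 & 0.6\\
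IGRB with sources~\cite{BH} & yes & 48--470 & 0.14 & 0.13\\
\hline\hline
\end{tabular}
\label{tab:limits}
\end{table}

%%#######################################################%%
\section{Conclusions \label{sec:concl}}
%%#######################################################%%

We have derived a lower bound on the $\gamma$-ray emission of decaying DM in terms of the positron flux that it produces at the Sun. The bound holds for all decay spectra, diffusion coefficients and halo boundaries, and is optimal to within $10\%$. With the AMS-02 source term and a standard loss rate, it requires DM to produce more than half of the IGRB at 1--2~GeV. Three-body kinematics, a different operator or additional decaying species cannot lower this amount.

We also showed that all such models are brighter than a single hadronic benchmark, so they can be tested together. With the source model of Ref.~\cite{BH}, decays supply at most about $13\%$ of the excess at the reference loss rate. This extends the exclusion from individual channels to all spectra, including the three-body channels that survived in Ref.~\cite{Cheng}. Without a source model the conclusion is weaker. The emission from nearby structure disfavors a decay origin at the reference loss rate, but the total IGRB alone does not exclude it.

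A model that evades the bound has to change something other than the spectrum. It could have a decay rate per unit mass that is larger near the Sun than elsewhere, or one that grows with time. A charge asymmetry gains at most a factor of two.

\appendix
\section*{Appendix A}
\setcounter{section}{1}
\setcounter{equation}{0}

Here we prove Eq.~(\ref{eq:weight}). Accurate approximations to the IC spectrum on a black body are known~\cite{KAK}, but we need a one-sided bound. Let $K(u)=\mathrm{Prob}(\xi>u)$. Integrating the first density in Eq.~(\ref{eq:dens}) gives, for $0<t<1$,
\begin{equation}
\mathrm{Prob}(x>t)=1-\tfrac92t^2-t^3+\tfrac92t^4-6t^3\ln t=\beta(t)-t^2\varphi(t),
\end{equation}
where
\begin{equation}
\beta(t)=(1-t)^2(1+2t),\qquad\varphi(t)=\tfrac32+3t-\tfrac92t^2+6t\ln t .
\end{equation}
Since $\varphi''=6/t-9$, the function $\varphi$ is convex below $t=2/3$ and concave above. We consider three intervals.
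\begin{itemize}
\item On $[2/3,1]$, concavity and $\varphi(1)=\varphi'(1)=0$ give $\varphi\le0$.
\item On $[1/5,2/3]$, convexity and $\varphi(1/5)=-0.011$ give $\varphi\le0$.
\item On $[0,1/5]$, convexity gives $\varphi\le\frac32(1-5t)$, so $t^2\varphi\le2/225$, while $\beta\ge0.896$.
\end{itemize}
In all cases $\mathrm{Prob}(x>t)\ge0.99\,\beta(t)$. Using $1/(e^y-1)\ge e^{-y}$, we find
\begin{equation}
K(u)\ge0.99\,\frac{15}{\pi^4}\int_u^\infty(y-u)^2(y+2u)\,e^{-y}dy
=0.99\,\frac{90}{\pi^4}\,h(u)\ge0.914\,h(u).
\end{equation}

Now put $u_j=\ve/\ve_j$, so that $u_1\ge12$ and $u_2\le u_1/10$. Since $\xi\le y$,
\begin{equation}
\frac{K(u_1)}{h(u_2)}\le\frac{15}{\pi^4}\,
\frac{(u_1^3+3u_1^2+6u_1+6)\,e^{-u_1}}{(1-e^{-12})\,h(u_1/10)}.
\end{equation}
The logarithmic derivative of the right-hand side is at most $3/u_1-0.9<0$, and its value at $u_1=12$ is $0.0032$. Hence $K(u_2)-K(u_1)\ge0.91\,h(u_2)$, which is Eq.~(\ref{eq:weight}).

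\section*{Appendix B}
\setcounter{section}{2}
\setcounter{equation}{0}

Here we allow a position-dependent loss rate $w(\mathbf{x})\,b(E)$, which is the general form of synchrotron and Thomson losses. Let $z$ now be the height above the Galactic plane. Suppose that $w\ge1/G(z)$, where $G$ is smooth, even and non-decreasing in $|z|$, with $G(0)=1$. Then Eq.~(\ref{eq:ceiling}) holds with
\begin{equation}
\kappa\to e^{\mu^2\lambda(E)},\qquad
\lambda(E)=\int_E^\infty\frac{D}{b}\,dE',\qquad
\mu^2=\frac{6\sup G}{r_s^2}+\sup G'' .
\end{equation}

To see this, write the transport equation as $\mathcal{L}\psi\equiv-D\nabla^2\psi-w\,\partial_E(b\psi)=\rho S$. The halo profile satisfies
\begin{equation}
\nabla^2\rho=\frac{6\rho}{(r_s+r)^2}-4\pi\rho_sr_s\,\delta^3(\mathbf{x})\le\frac{6\rho}{r_s^2}.
\end{equation}
Since also $G'\partial_z\rho\le0$, we have $\nabla^2(\rho G)\le\mu^2\rho$. Define
\begin{equation}
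\Psi=\frac{\rho\,G\,\Lambda(E)}{b(E)},\qquad
\Lambda(E)=\int_E^\infty S(E')\,e^{\mu^2[\lambda(E)-\lambda(E')]}\,dE' .
\end{equation}
Then $-\Lambda'=S+\mu^2(D/b)\Lambda\ge0$, and $wG\ge1$ gives
\begin{equation}
\mathcal{L}\Psi\ge-\mu^2\frac Db\,\rho\Lambda+\rho\left(S+\mu^2\frac Db\,\Lambda\right)=\rho S .
\end{equation}
The equation for $b\psi$ is parabolic, with decreasing energy in the role of time. Both $\psi$ and $\Psi$ vanish above the highest injection energy, and $\Psi\ge0=\psi$ on the boundary. The comparison principle gives $\psi\le\Psi$. At the Sun $G=1$ and $\Lambda\le e^{\mu^2\lambda}Q$, which proves the claim.

For the benchmark of Ref.~\cite{Cheng}, $D=5.3\times10^{28}(E/4\gev)^{0.33}$~cm$^2$\,s$^{-1}$, one finds $\lambda=0.80\,U^{-1}(E/500\gev)^{-0.67}$~kpc$^2$. As an example, take $G=4-3e^{-(z/7\,\mathrm{kpc})^2}$, which lets the loss rate fall by a factor of four away from the plane. Then $\mu^2=0.18$~kpc$^{-2}$, and for $U=1$ the factor $1.098$ becomes $1.16$ at 500~GeV, near the energies that dominate the GeV signal.

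Alternatively, take $b$ to be the CMB loss rate, so that $U=0.26$. Then $G=1$ is allowed for any distribution of magnetic and radiation fields, and $\kappa\le1.25$ above 48~GeV. Eq.~(\ref{eq:BH}) becomes $f\lesssim(0.14/0.26)(1.25/1.098)\simeq0.6$, the value quoted in Sec.~\ref{sec:IGRB}.

\begin{thebibliography}{99}
\bibitem{PAMELA} O.~Adriani et al. (PAMELA), Nature 458 (2009) 607.
\bibitem{AMS} M.~Aguilar et al. (AMS), Phys. Rev. Lett. 122 (2019) 041102.
\bibitem{pulsars} D.~Hooper, P.~Blasi and P.~D.~Serpico, arXiv:0810.1527.
\bibitem{Cirelli} M.~Cirelli, E.~Moulin, P.~Panci, P.~D.~Serpico and A.~Viana, Phys. Rev. D 86 (2012) 083506, arXiv:1205.5283.
\bibitem{AI15} S.~Ando and K.~Ishiwata, JCAP 05 (2015) 024, arXiv:1502.02007.
\bibitem{Liu} W.~Liu, X.-J.~Bi, S.-J.~Lin and P.-F.~Yin, arXiv:1602.01012.
\bibitem{BH} C.~Blanco and D.~Hooper, JCAP 03 (2019) 019, arXiv:1811.05988.
\bibitem{Cohen} T.~Cohen, K.~Murase, N.~L.~Rodd, B.~R.~Safdi and Y.~Soreq, Phys. Rev. Lett. 119 (2017) 021102, arXiv:1612.05638.
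\bibitem{AI16} S.~Ando and K.~Ishiwata, JCAP 06 (2016) 045.
\bibitem{Bartlett} D.~J.~Bartlett, A.~Kosti\'c, H.~Desmond, J.~Jasche and G.~Lavaux, Phys. Rev. D 106 (2022) 103526, arXiv:2205.12916.
\bibitem{Paop} A.~Paopiamsap, D.~Alonso, D.~J.~Bartlett and M.~Bilicki, arXiv:2307.14881.
\bibitem{KiDS} S.~Zhang et al., arXiv:2601.11223.
\bibitem{Kilic} C.~Kilic, Z.-X.~Yang and T.~Youn, arXiv:2610.22530.
\bibitem{Cheng} H.-C.~Cheng, W.-C.~Huang, X.~Huang, I.~Low, Y.-L.~S.~Tsai and Q.~Yuan, arXiv:1608.06382.
\bibitem{PE} M.~Pohl and D.~Eichler, arXiv:0912.1203.
\bibitem{IMM} K.~Ishiwata, S.~Matsumoto and T.~Moroi, Phys. Lett. B 679 (2009) 1, arXiv:0905.4593.
\bibitem{Zhang} L.~Zhang et al., arXiv:0905.4952.
\bibitem{BG} G.~R.~Blumenthal and R.~J.~Gould, Rev. Mod. Phys. 42 (1970) 237.
\bibitem{NFW} J.~F.~Navarro, C.~S.~Frenk and S.~D.~M.~White, Astrophys. J. 490 (1997) 493.
\bibitem{BE} E.~A.~Baltz and J.~Edsj\"o, arXiv:astro-ph/9808243.
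\bibitem{Delahaye} T.~Delahaye, J.~Lavalle, R.~Lineros, F.~Donato and N.~Fornengo, Astron. Astrophys. 524 (2010) A51.
\bibitem{Beck} R.~Beck, Space Sci. Rev. 99 (2001) 243.
\bibitem{IGRB} M.~Ackermann et al. (Fermi-LAT), Astrophys. J. 799 (2015) 86, arXiv:1410.3696.
\bibitem{Zechlin} H.-S.~Zechlin, A.~Cuoco, F.~Donato, N.~Fornengo and M.~Regis, Astrophys. J. Lett. 826 (2016) L31.
\bibitem{Lisanti} M.~Lisanti, S.~Mishra-Sharma, L.~Necib and B.~R.~Safdi, Astrophys. J. 832 (2016) 117.
\bibitem{FMW} J.~L.~Feng, K.~T.~Matchev and F.~Wilczek, Phys. Rev. D 63 (2001) 045024.
\bibitem{Roth} M.~A.~Roth, M.~R.~Krumholz, R.~M.~Crocker and S.~Celli, Nature 597 (2021) 341, arXiv:2109.07598.
\bibitem{Ajello} M.~Ajello, M.~Di~Mauro, V.~S.~Paliya and S.~Garrappa, Astrophys. J. 894 (2020) 88.
\bibitem{Krolewski} A.~Krolewski et al., arXiv:2606.16297.
\bibitem{KAK} D.~Khangulyan, F.~A.~Aharonian and S.~R.~Kelner, Astrophys. J. 783 (2014) 100.
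\end{thebibliography}

\end{document}
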